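# Continuum Limit and Fixed Line of the Gauged Yukawa Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Within the ladder approximation we construct the continuum limits of the gauged Yukawa model with $SU(2)_L\times SU(2)_R$ symmetry. The number of colours is arbitrary, and the gauge coupling may stand or run at any subcritical strength. The Schwinger–Dyson equation keeps its full nonlinearity and its exact scalar-exchange kernel. We prove that an interacting limit exists if and only if one integral of the mass function converges, and we classify the limits. In each of them the complete ladder propagators of $\sigma$ and $\pi$ converge at every Euclidean momentum and have no Landau pole or tachyon. The ultraviolet fixed line of Kondo, Shibata, Tanabashi and Yamawaki is shown to exist and to be unique for every $N_c\ge1$, and its equation at finite $N_c$ is corrected. For an asymptotically free gauge coupling we find the trajectory that replaces it.

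## 1 Introduction

The Yukawa coupling of the top quark is comparable to its gauge coupling, which raises the question whether the two interactions together can define a theory without a cutoff. A Yukawa interaction alone is believed to be trivial. A gauge force, however, makes the fermion mass function fall at large momentum, and may thereby keep the decay constant $F_\pi$ of the Nambu–Goldstone (NG) bosons finite.

Kondo, Shibata, Tanabashi and Yamawaki (KSTY) [1] studied this mechanism with the ladder Schwinger–Dyson (SD) equation. They defined a flow by raising the cutoff $\Lambda$ at fixed $F_\pi$ and fixed fermion mass $M$, with $F_\pi$ given by a generalization of the Pagels–Stokar (PS) formula [2]. For a standing (non-running) gauge coupling they found that special flows end on a fixed line. The evidence was numerical, supported by the solution of a linearized equation with a step-function kernel. They left the running gauge coupling open and did not calculate the scalar propagators.

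In the gauged Nambu–Jona-Lasinio (NJL) model, the PS integral was known to converge when the running is slow enough [3], and the effective potential had been renormalized at standing coupling [4]. Harada, Kikukawa, Kugo and Nakano (HKKN) [5] (see also [6]) then found a one-parameter family of nontrivial gauged Yukawa theories, ending at the Pendleton–Ross point [7]. They worked to leading order in $1/N_c$ and to first order in the gauge coupling. Kubota and Terao [8] recovered this picture from a truncated Wilson flow. At weak coupling, ultraviolet (UV) complete gauge–Yukawa theories are well established [9].

Much less is known at strong coupling. The closest result on the scalar propagator is that of Gusynin and Reenders [10] (see also [11]), who kept only the lowest angular harmonic of the Yukawa vertex. The existence theorems of Ref. [12] concern the gap equation. To our knowledge it has not been shown, even in the gauged NJL model, that the complete ladder propagators have a continuum limit or that this limit is free of tachyons.

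In this paper we prove the following, for every $N_c\geq1$ and all gauge couplings below the critical one.

1. For a general running coupling, an interacting limit exists exactly when $\int^\infty b(x)^2\,dx/x$ converges, where $b$ is the limiting mass function. The attainable values of $F_\pi/M$ then form a closed half-line.
2. If the gauge coupling has a nonzero UV limit, the flow at the end of this half-line converges to a unique fixed point. These points form the fixed line.
3. The solutions of the ladder Bethe–Salpeter (BS) equations, with all Dirac structures and harmonics, converge along every such flow. The limiting inverse propagators are strictly positive away from the NG pole and obey matching upper and lower bounds.

The convergence criterion and the one-parameter family were anticipated in Refs. [3, 5]. What is new is their proof without expansion or linearization, together with statements 2 and 3. All results concern the ladder model specified in Section 2.

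Section 2 solves the SD equation uniformly in the bare couplings. Section 3 treats $F_\pi$ and classifies the flows. Sections 4 and 5 deal with the fixed line and the propagators, and Section 6 discusses the results.

## 2 Schwinger–Dyson equation

We use the model of KSTY, with $N=N_c$, hopping parameter $Z=Z_\phi\ge0$, and scalar mass parameter equal to $\Lambda$:

$$
\mathcal L=\bar\psi\, i\gamma^\mu D_\mu\psi-\tfrac14G^2-g_y\bar\psi(\sigma+i\gamma_5\vec\tau\cdot\vec\pi)\psi+\tfrac N2\left[Z(\partial\sigma)^2+Z(\partial\vec\pi)^2-\Lambda^2(\sigma^2+\vec\pi^2)\right].\tag{2.1}
$$

Put $h=g_y^2/8\pi^2$, $\epsilon=h/N$ and $\lambda=3C_Fg^2/16\pi^2$. As in Ref. [1], we take the ladder approximation in the Landau gauge, omit the quartic coupling, and set the fermion wave-function factor to one. The last step is exact for the gauge exchange.

The Euclidean propagator is $S^{-1}=i\gamma\cdot k+B(k^2)$. With $E^2=k^2+B^2$, $\chi_0=B/E^2$ and $\int_k=\pi^{-2}\int_{|k|<\Lambda}d^4k$, the SD equation is

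$$
B(p^2)=m+\int_kW(p,k)\chi_0(k),\qquad m=g_y\langle\sigma\rangle=4hV,\qquad V=\Lambda^{-2}\!\int_k\chi_0,\tag{2.2}
$$

$$
W=W_g+W_s,\qquad W_g=\frac{\lambda(\max(p^2,k^2))}{(p-k)^2},\qquad W_s=\frac{\epsilon}{\Lambda^2+Z(p-k)^2}.\tag{2.3}
$$

For constant $\lambda$ this is Eq. (2.16) of Ref. [1]. Running is included in the standard way [13]. By a solution we mean a bounded positive one.

We assume that $\lambda(x)\ge0$ is $C^2$ and nonincreasing, and that $\tilde\lambda=\lambda-x\lambda'$ satisfies

$$
\tilde\lambda\le\lambda_0<\tfrac14,\qquad \tilde\lambda(x)\to\lambda_\infty\ \ (x\to\infty),\qquad x\tilde\lambda'\ \text{bounded}.\tag{2.4}
$$

This covers every constant $\lambda<1/4$, and the one-loop coupling $A/[2\ln(\tau+x/\Lambda_g^2)]$ with $\tau$ large enough. Define $a\le a_0<1/2$ by

$$
a(1-a)=\lambda_\infty,\qquad a_0(1-a_0)=\lambda_0 .
$$

Throughout, $M=B(0)$ is fixed and $\Lambda$ is large. Positive constants $c,C$ depend only on $M$ and the function $\lambda$, and $\asymp$ means equality up to such constants.

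Let $x=p^2$ and $y=k^2$. The angular average of $W_g$ is $\lambda(\max(x,y))/\max(x,y)$. That of $W_s$ is $\epsilon\Lambda^{-2}K(Zx/\Lambda^2,Zy/\Lambda^2)$, where

$$
K(u,w)=\frac{2}{1+u+w+\sqrt{(1+u+w)^2-4uw}}\tag{2.5}
$$

is the angular average of $(1+l^2)^{-1}$. The latter function is superharmonic in four dimensions, so $j(u,w)=K(0,w)-K(u,w)$ increases with $u$. Since $K\ge1/(1+u+w)$,

$$
0\le j\le\min\Big\{1,\ u,\ \frac{\sqrt u}{2(1+w)^{3/2}}\Big\}.\tag{2.6}
$$

Write $\nu_y(B)=yB/(y+B^2)$. Equation (2.2) with $B(0)=M$ is equivalent to its subtracted form together with its value at $x=\Lambda^2$:

$$
B(x)=M-\int_0^x\!dy\Big[\frac{\lambda(y)}y-\frac{\lambda(x)}x\Big]\nu_y(B)-\frac{\epsilon}{\Lambda^2}\int_0^{\Lambda^2}\!\!dy\;j\Big(\frac{Zx}{\Lambda^2},\frac{Zy}{\Lambda^2}\Big)\nu_y(B),\tag{2.7}
$$

$$
G(h,Z):=B(\Lambda^2)-[4h+\lambda(\Lambda^2)]V-\frac{\epsilon}{\Lambda^2}\int_0^{\Lambda^2}\!\!dy\,K\Big(Z,\frac{Zy}{\Lambda^2}\Big)\nu_y(B)=0.\tag{2.8}
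$$

Every solution is nonincreasing by (2.7), so $V\ge(1-o(1))B(\Lambda^2)$. Then (2.8) requires $h<1/3$.

We now solve (2.7) for all $0\le h\le1/3$ and $Z\ge0$, using the norm $\|d\|=\sup_x|d(x)|/\sqrt x$. We have $|\nu_y|\le\sqrt y/2$ and $|\partial\nu_y/\partial B|\le1$. Moreover,

$$
\int_0^x\!dy\Big[\frac{\lambda(y)}y-\frac{\lambda(x)}x\Big]\sqrt y=\frac23\int_0^x\frac{\tilde\lambda(z)\,dz}{\sqrt z}\le\frac{\sqrt x}3,
$$

$$
\frac\epsilon{\Lambda^2}\int_0^{\Lambda^2}\!\!dy\,j\sqrt y\le\frac{\epsilon\sqrt x}2\max_w\frac{\sqrt w}{(1+w)^{3/2}}\le\frac{\sqrt x}{15}.
$$

The right side of (2.7) is therefore a contraction with constant $2/5$ on the functions with $\|B-M\|<\infty$. It has a unique fixed point, continuous in $(h,Z)$.

Let $b(x)$ be the solution of (2.7) without its last term. It exists on the whole half-line and does not depend on $\Lambda$, $h$, $Z$ or $N$. The ratio $r=(xb)^{-1}\int_0^x\nu_y(b)\,dy$ obeys

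$$
-\frac{xb'}b=\tilde\lambda r,\qquad xr'=\frac{x}{x+b^2}-r+\tilde\lambda r^2,\qquad r(0)=0.\tag{2.9}
$$

The right side of the second equation is negative at $r=1/(1-a_0)$, so $r$ stays below this value. In that range $1-r+\lambda_\infty r^2$ has the single, attractive zero $1/(1-a)$. Hence $b>0$ and

$$
0\le-\frac{xb'}{b}\le a_0,\qquad -\frac{xb'}{b}\to a\quad(x\to\infty).\tag{2.10}
$$

For constant $\lambda$, $r$ approaches its limit like a power, so $b\sim{\rm const}\cdot x^{-a}$. If instead $\lambda=A/(2\ln x)+O(\ln^{-3/2}x)$ and $x\lambda'=O(1/\ln x)$, then $r=1+O(1/\ln x)$ and $b\sim{\rm const}\cdot(\ln x)^{-A/2}$.

Put $b_\Lambda=b(\Lambda^2)$. By (2.10), $\nu_y(b)\le b_\Lambda(\Lambda^2/y)^{a_0}$ for $y\le\Lambda^2$. Inserting this in the last term of (2.7) and using the contraction property gives

$$
|B(x)-b(x)|\le\tfrac53\,\epsilon\,\omega(Z)\,b_\Lambda\frac{\sqrt x}{\Lambda},\qquad \omega(Z)=\frac{\sqrt Z}2\int_0^1\frac{s^{-a_0}\,ds}{(1+Zs)^{3/2}}.\tag{2.11}
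$$

Here $\omega\le\sqrt{Z/(1+Z)}<1$, and $\omega=O(Z^{a_0-1/2})\to0$ as $Z\to\infty$. In particular,

$$
\tfrac49\,b\le B\le\tfrac{14}9\,b\quad\text{on }[0,\Lambda^2],\qquad V\asymp b_\Lambda,\tag{2.12}
$$

and $B\to b$ locally uniformly, whatever the bare couplings do.

Finally, $G<0$ at $h=1/3$ by the bound on $V$ above. At $h=0$ we have $G=b_\Lambda(1-\lambda r)\ge b_\Lambda/2$, and by (2.11) $G$ differs from this value by $O(h)\,b_\Lambda$. Thus $G>0$ for $h\le h_0$, with $h_0>0$ independent of $Z$ and $\Lambda$.

## 3 Nambu–Goldstone boson decay constant $F_\pi$

With $f^2=4\pi^2F_\pi^2/N$, the generalized PS formula of KSTY reads

$$
f^2=8ZhV^2+f_f^2,\qquad f_f^2=\int_0^{\Lambda^2}\!dx\,x\,\frac{B^2-\frac x4(B^2)'}{(x+B^2)^2}.\tag{3.1}
$$

We use it to label the flows, so that they are the flows of Ref. [1]. The estimates of Section 5 do not rely on it.

For $z=B^2$ one has $[xz/(x+z)]'=(z^2+x^2z')/(x+z)^2$. This removes the derivative from (3.1):

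$$
f_f^2=\int_0^{\Lambda^2}\!\Theta(x,B^2)\,dx-\frac{\Lambda^2B^2(\Lambda^2)}{4[\Lambda^2+B^2(\Lambda^2)]},\qquad\Theta(x,z)=\frac{xz+z^2/4}{(x+z)^2}.\tag{3.2}
$$

Note that $x\,\partial_z\Theta=x^2(x-z/2)/(x+z)^3$ has modulus at most one, and tends to one as $z/x\to0$.

The deciding quantity is

$$
J(x)=\int_x^\infty b(y)^2\,\frac{dy}y.\tag{3.3}
$$

If $J=\infty$, then (2.12) and (3.2) give $f\to\infty$ for every choice of couplings.

Suppose $J<\infty$, and put $f_\infty^2=\int_0^\infty\Theta(x,b^2)\,dx$ and $v_\Lambda=V/b_\Lambda$. Then

$$
f^2-f_\infty^2=b_\Lambda^2\,[\,8Zhv_\Lambda^2-D_\Lambda\,],\tag{3.4}
$$

$$
b_\Lambda^2D_\Lambda=\int_{\Lambda^2}^\infty\!\Theta(x,b^2)\,dx+\int_0^{\Lambda^2}\![\Theta(x,b^2)-\Theta(x,B^2)]\,dx+\frac{\Lambda^2B^2(\Lambda^2)}{4[\Lambda^2+B^2(\Lambda^2)]}.\tag{3.5}
$$

With $x=\Lambda^2t$, (2.11) bounds the second integrand by $Cb_\Lambda^2\,t^{-a_0-1/2}\,dt$, which is integrable. Uniformly in $(h,Z)$ we therefore have

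$$
D_\Lambda=(1+o(1))\frac{J(\Lambda^2)}{b_\Lambda^2}+O(1),\qquad \frac{J(\Lambda^2)}{b_\Lambda^2}\to\frac1{2a}\in(1,\infty],\tag{3.6}
$$

where the limit follows from (2.10). In particular $f_f\to f_\infty$.

To construct a flow with prescribed $f\ge f_\infty$, consider the rectangle $h_0\le h\le1/3$, $0\le Z\le Z_1$. The function $G$ has opposite signs on the two edges of constant $h$. On the edge $Z=0$ we have $B=b$, so (3.1) is smaller than $f_\infty^2$, its integrand being positive. On the edge $Z=Z_1$ it exceeds $f^2$ if $Z_1$ is large. By the Poincaré–Miranda theorem, (2.8) and (3.1) have a common solution.

Whenever $Z\to\infty$, (2.11) gives $B(\Lambda^2t)/b_\Lambda\to t^{-a}$ and $v_\Lambda\to1/(1-a)$. The scalar exchange then drops out of (2.8), and $4h\to1-a-\lambda_\infty=(1-a)^2$. We have obtained the following classification.

**Result 1.** *If $J=\infty$, then $M/F_\pi\to0$ for every choice of bare couplings. If $J<\infty$, then:*

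*(I) No flow with $f<f_\infty$ extends to $\Lambda=\infty$.*

*(II) Every $f\ge f_\infty$ is realized for all large $\Lambda$, and*

$$
8ZhV^2\to\zeta:=f^2-f_\infty^2\ge0.\tag{3.7}
$$

*For $\zeta>0$ one has $Z\asymp\zeta/b_\Lambda^2\to\infty$ and $h\to(1-a)^2/4$.*

The pure Yukawa model has $b\equiv M$ and is trivial. Every coupling with $\lambda_\infty>0$ is nontrivial. An asymptotically free coupling $\lambda\simeq A/(2\ln x)$ is nontrivial exactly when $A>1$, which is the condition of Refs. [3, 5].

We can now answer the question of KSTY about the running coupling. For $\lambda_\infty=0$ and $f=f_\infty$, (3.4) and (3.6) force $Z\to\infty$, so that

$$
h\to\frac14,\qquad Z\sim\frac{J(\Lambda^2)}{2b_\Lambda^2}.\tag{3.8}
$$

For $\lambda\simeq A/(2\ln x)$ with $A>1$ this gives

$$
Z\sim\frac{\ln\Lambda^2}{2(A-1)},\qquad \frac{h}{Z\lambda(\Lambda^2)}\to\frac{A-1}{A}.\tag{3.9}
$$

The fixed line is thus replaced by one trajectory running to $(h,\lambda,Z)=(1/4,0,\infty)$. The canonically normalized Yukawa coupling squared is $8\pi^2h/NZ$, so (3.9) is the Pendleton–Ross ratio of HKKN, obtained here for every $N$.

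## 4 Analytical study of the fixed line

Let $\lambda_\infty>0$ and $f=f_\infty$. By (3.4) and (3.6), $Z$ stays bounded. Take a sequence of cutoffs along which $(h,Z)$ converges, and put $\delta_\Lambda(t)=[b(\Lambda^2t)-B(\Lambda^2t)]/b_\Lambda$. The difference of the equations for $b$ and $B$ has the limiting form

$$
\delta(t)+\lambda_\infty\!\int_0^t\!ds\Big(\frac1s-\frac1t\Big)\delta(s)=\epsilon\int_0^1\!ds\,j(Zt,Zs)\,\beta(s),\qquad\beta=t^{-a}-\delta.\tag{4.1}
$$

The estimates of Section 2 apply to (4.1). For $h\le1/3$ it has a unique solution with $\|\delta\|<\infty$, and $\beta\ge\frac49t^{-a}$.

To see that $\delta_\Lambda\to\delta$, let $d(t)=\limsup|\delta_\Lambda(t)-\delta(t)|$. By (2.11), $\|d\|<\infty$. Fatou's lemma and the two kernel bounds of Section 2 give $\|d\|\le\frac25\|d\|$, so $d=0$.

Put $v=\int_0^1\beta\,dt$. By dominated convergence, (2.8) and (3.4) become

$$
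\beta(1)=(4h+\lambda_\infty)v+\epsilon\int_0^1K(Z,Zs)\beta(s)\,ds,\tag{4.2}
$$

$$
8Zhv^2=D:=\frac1{2a}+\frac{\beta(1)^2}4+\int_0^1\frac{dt}t\,\big(t^{-2a}-\beta^2\big).\tag{4.3}
$$

Every limit point of the flow solves (4.1)–(4.3), so a solution exists. We show that there is only one.

We begin with the critical surface (4.2). For each $Z$ it has a solution $h$, by the same sign change as for $G$. Equations (4.1) and (4.2) are equivalent to

$$
\beta(t)=\int_0^1ds\Big[\frac{\lambda_\infty}{\max(t,s)}+h\Big(4+\frac{K(Zt,Zs)}N\Big)\Big]\beta(s).\tag{4.4}
$$

The kernel is symmetric and nonincreasing in $t$, so $\beta(1)\le v$. For two solutions, multiply the equation for each by the other solution and integrate; the integrals converge because $a<1/2$. This gives

$$
h_1\langle4+K_1/N\rangle=h_2\langle4+K_2/N\rangle,\tag{4.5}
$$

where the average has the positive weight $\beta_1(t)\beta_2(s)$. Hence $h=h_c(Z)$ is unique. Comparing in the same way with the solution $\beta=t^{-a}$, $4h=(1-a)^2$ of the $N=\infty$ equation, we get

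$$
\frac{(1-a)^2}{4+1/N}\le h_c(Z)\le\frac{(1-a)^2}4.\tag{4.6}
$$

The lower value is attained at $Z=0$ and is the critical line of the gauged NJL model [14].

Let a dot denote $Z\,d/dZ$ along the critical surface. The function $\dot K$ is the angular average of $-l^2/(1+l^2)^2$, so it lies in $[-1/4,0]$. By (4.5), $h_c$ is $C^1$ and

$$
0<\dot h/h\le1/16.\tag{4.7}
$$

For a radial function $F(x)$ in four dimensions, $\nabla^2F=4(x^2F')'/x$, and so

$$
|F'|\le\tfrac18\sup|\nabla^2F|.\tag{4.8}
$$

The Laplacian of $l^2/(1+l^2)^2$ is $8(1-2l^2)/(1+l^2)^4$, of modulus at most $8$. Therefore $|\dot j|\le\min(1/4,Zt)$.

The operator on the left of (4.1) has the inverse $1-\mathcal R$, as one checks on powers of $t$. Its kernel is

$$
\mathcal R(t,s)=\frac{\lambda_\infty}{1-2a}\,\frac{(s/t)^a-(s/t)^{1-a}}{s}\ge0\qquad(0<s<t),
$$

and it satisfies $\int_0^t\mathcal R\,ds=1$ and $\int_0^t\mathcal R\,s\,ds=\lambda_\infty t/(2+\lambda_\infty)\le t/9$. Let $\hat\jmath=(1-\mathcal R)j$, with $\mathcal R$ acting on the first variable. Since $j$ increases in that variable,

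$$
\delta(t)=\epsilon\int_0^1\hat\jmath(t,s)\beta(s)\,ds,\qquad0\le\hat\jmath\le\min(1,Zt),\qquad|\dot{\hat\jmath}|\le\min\big(\tfrac12,\tfrac{10}9Zt\big).\tag{4.9}
$$

In particular $\delta\ge0$. Differentiation gives

$$
\dot\delta=\frac{\dot h}h\,\delta+\epsilon\int\dot{\hat\jmath}\,\beta-\epsilon\int\hat\jmath\,\dot\delta .
$$

Put $Y=\int_0^1|\dot\delta|\,dt$. As $\epsilon\le h\le1/4$, the constant bounds in (4.9) give $Y\le\frac14\big(\frac v{16}+\frac v2+Y\big)$. Thus $|\dot v|\le Y\le3v/16$. The bounds linear in $t$ then give

$$
|\dot\delta(t)|\le hZt\,v\Big(\frac1{16}+\frac{10}9+\frac3{16}\Big)\le\frac75\,hZv\,t .
$$

It follows that

$$
|\dot D|\le\tfrac12\beta(1)|\dot\delta(1)|+2\int_0^1\beta|\dot\delta|\frac{dt}t\le\tfrac72\,Zhv^2 ,
$$

whereas

$$
Z\frac{d}{dZ}(8Zhv^2)\ge8Zhv^2\big(1-\tfrac38\big)=5Zhv^2 .
$$

So $8Zhv^2-D$ is strictly increasing along the critical surface, and (4.3) has exactly one root $Z_*$.

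We can also locate the root. From $\delta\ge0$ and (4.6) we have $D\ge1/(2a)$ and $8hv^2\le2$, so $Z_*\ge1/(4a)$. From (4.9) we have $v\ge4/[5(1-a)]$ and $D\le5/(8a)+2hZv/(1-a)$. With $h\ge(1-a)^2/5$, these give $0.7Z_*\le5/(8a)$.

**Result 2.** *For every $N\ge1$ and $0<\lambda_\infty<1/4$, every flow with $f=f_\infty$ converges to the unique solution $(h_*,Z_*)$ of (4.1)–(4.3). It satisfies*

$$
\frac{(1-a)^2}{4+1/N}<h_*\le\frac{(1-a)^2}4,\qquad\frac1{4a}\le Z_*<\frac1a.\tag{4.10}
$$

At $N=\infty$ we have $\delta=0$, so $h_*=(1-a)^2/4$ and $Z_*=(2+a)/(8a)$. This is the large-$N_c$ line of KSTY.

Their equation at finite $N_c$ was obtained by treating the mass function as independent of the cutoff. That is correct only at $N=\infty$, and the integral in (4.3) is the effect of the neglected dependence. Two of their statements change. The line does not end at negative $h$ and $Z=0$, since $h_*>1/20$ and $Z_*>1/2$ along all of it. Also, by (4.7), its projection on the plane $Z=0$ is the gauged NJL critical line only at $N=\infty$.

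## 5 Analytical study of the scalar propagators

A finite PS integral does not show that the Green functions converge, nor that their limit is free of a Landau pole. We now prove both.

Let $k_\pm=k\pm q/2$, and let a subscript $\pm$ denote evaluation at $k_\pm$. Beyond the cutoff, $B$ is defined by (2.2). Write the Yukawa vertices as $X/m$ for $\sigma$ and $i\gamma_5\tau^aX/m$ for $\pi$. The ladder BS equations are

$$
X=m+\mathcal W\chi,\qquad\chi=S_+^\dagger XS_-\ \ (\pi),\qquad\chi=-S_+XS_-\ \ (\sigma),\tag{5.1}
$$

$$
(\mathcal W\chi)(p)=\int_k\Big[\frac{W_g}3\Big(\delta_{\mu\nu}-\frac{l_\mu l_\nu}{l^2}\Big)\gamma_\mu\chi\gamma_\nu+\frac{W_s}2(\chi+\gamma_5\chi\gamma_5)\Big],\qquad l=p-k.\tag{5.2}
$$

The cutoff and the running coupling act on the relative momenta, as in Ref. [13]. The projector in the last term keeps the chirality-flipping part of the scalar exchange, as was done in (2.2).

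We use the product $\langle\chi,\chi'\rangle=\int_k\frac14{\rm tr}\,\chi^\dagger\chi'$ and the weighted norms $\|\chi\|_F^2=\langle\chi,F\chi\rangle$. Both Dirac operations in (5.2) are self-adjoint contractions that fix the unit matrix. Hence $\mathcal W$ is self-adjoint, equals $W$ on scalar functions, and obeys $|\mathcal W\chi|\le W|\chi|$ pointwise.

The inverse propagators are $N[Zq^2+\Lambda^2-4h\Pi(q)]$, with $m^2\Pi=\langle m,\chi\rangle$. The function $\Pi$ is real, since complex conjugation amounts to $(k,q)\to(-k,-q)$. In the $\pi$ channel at $q=0$ the solution is $X=B$. This gives $4h\Pi_\pi(0)=\Lambda^2$, which is Goldstone's theorem. Multiplying the inverse propagators by $4\pi^2\langle\sigma\rangle^2/N$, we obtain

$$
\Gamma(q)=8ZhV^2q^2+2m^2[\Pi_\pi(0)-\Pi(q)].\tag{5.3}
$$

The ratio $\Gamma_\pi(q)/q^2$ at small $q$ is the ladder value of $4\pi^2F_\pi^2/N$, with no PS approximation.

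Put $P=E_+E_-$. Since $S^{-1}/E$ is unitary, (5.1) takes the form

$$
L\chi=m,\qquad L=PU-\mathcal W,\tag{5.4}
$$

where $U(k)$ is unitary on Dirac matrices. Bounding a Dirac kernel by its modulus is familiar from mass inequalities, and a splitting of this kind is used for the matrix Dyson equation [15]. We need bounds that are uniform in $q$, $\Lambda$ and $Z$.

**Monotonicity of $E$.** The gauge term contributes $\tilde\lambda x^{-2}\int_0^{\min(x,\Lambda^2)}\nu_y\,dy$ to $-B'$. This is at most $\lambda_0/(2B(x))$, because $\nu_y\le y/B(x)$ for $y\le x$.

For the scalar term, use $-\nabla^2W_s=8\epsilon Z\Lambda^2(\Lambda^2+Zl^2)^{-3}$ and $\chi_0\le1/(2|k|)$. The convolution of these two radially decreasing bounds is largest at $p=0$, where it is at most $2\epsilon/\Lambda$. By (4.8), the scalar term contributes at most $\epsilon/(4\Lambda)$ to $-B'$. Thus $-2BB'<1$, so $E$ increases with $|k|$ and $E\ge\max(|k|,M)$.

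**Bound on the kernel.** We use the Brascamp–Lieb–Luttinger inequality [16]. It states that an integral $\int\prod_iF_i(\sum_jc_{ij}k_j)\prod_jd^4k_j$, with $F_i\ge0$ and real $c_{ij}$, does not decrease when every $F_i$ is replaced by its symmetric decreasing rearrangement.

The factor $\lambda(\max(p^2,k^2))$ is a positive superposition of products of indicator functions of centred balls. The rearrangement of $E_\pm^{-1/2}$ is $E^{-1/2}$. Let $T=4h/\Lambda^2$ be the constant tadpole kernel. For $\mathcal K=W$ or $W+T$, the norms of $P^{-1/2}\mathcal KP^{-1/2}$ and $P^{-1/2}\mathcal KE^{-1}$ are therefore at most the norm of $E^{-1}\mathcal KE^{-1}$.

By (2.2), $E^{-1}(W+T)E^{-1}$ has the positive eigenfunction $B/E$ with eigenvalue one, so its norm is one. Hardy's inequality gives $\|E^{-1}W_gE^{-1}\|\le4\lambda_0$. Since $W_s\le T/4$, we have $W\le\frac45W_g+\frac15(W+T)$ pointwise. With $\Omega=P^{-1/2}\mathcal WP^{-1/2}$, we conclude that

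$$
P-W\ge T\ \ \text{as operators},\qquad\|\Omega\|,\ \|P^{-1/2}WE^{-1}\|\le\rho:=\frac{1+16\lambda_0}5<1.\tag{5.5}
$$

So (5.4) has a unique solution, and $\|L^{-1}y\|_P\le\|y\|_{1/P}/(1-\rho)$. The same bound holds for $(P-W)^{-1}$.

**Removal of the cutoff.** Split $\chi_0=\chi_<+\chi_>$ at a radius $|k|=\kappa\ge0$. Put $\xi=(E^2-W)\chi_<$ and $\Delta=PU-E^2$. The SD equation $(E^2-W)\chi_0=m$ can then be written in two ways:

$$
m=L\chi_>+\xi-\Delta\chi_>=L^\dagger\chi_>+\xi-\Delta^\dagger\chi_> .
$$

Inserting these in $\langle m,L^{-1}m\rangle$ gives an identity in which the quadratic divergence has cancelled:

$$
m^2[\Pi_\pi(0)-\Pi(q)]=\langle\chi_<,\xi\rangle+\langle\chi_>,\Delta\chi_>\rangle-\langle\xi-\Delta^\dagger\chi_>,\,L^{-1}(\xi-\Delta\chi_>)\rangle.\tag{5.6}
$$

On the unit matrix, with the upper sign for $\pi$ and the lower for $\sigma$,

$$
\Delta1=\tfrac12[\gamma\cdot q,\gamma\cdot k]-\tfrac14q^2\pm B_+B_--B^2+i\gamma\cdot(\pm B_+k_--B_-k_+).\tag{5.7}
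$$

Let $\bar q=\max(|q|,M)$. Since $B\le M$,

$$
|{\rm tr}\,\Delta1|\le C\bar q^2,\qquad|\Delta1|,\,|\Delta^\dagger1|\le C\bar q(\bar q+|k|),\qquad|P-E^2|\le C\bar q^2.\tag{5.8}
$$

Assume $J<\infty$, fix $q$, and take $\kappa=0$, so that $\xi=0$. By (2.12) and (5.8), the functions $\chi_0^2|{\rm tr}\,\Delta1|$, $|\Delta\chi_0|^2/P$ and $|\Delta^\dagger\chi_0|^2/P$ are bounded by a multiple of $b^2/(k^2+M^2)^2$. This bound is integrable precisely because $J<\infty$. As $B\to b$, the second term of (5.6) converges, and the vectors $P^{-1/2}\Delta\chi_0$ and $P^{-1/2}\Delta^\dagger\chi_0$ converge in $L^2(\mathbb R^4)$.

On a bounded function of compact support, the gauge part of $\Omega$ converges by dominated convergence, and the scalar part gives a vector of norm $O(1/\Lambda)$. By the uniform bound (5.5), $\Omega$ converges strongly. So does $U$, and hence so does $(U-\Omega)^{-1}=\sum_n(U^\dagger\Omega)^nU^\dagger$. Therefore

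$$
\Gamma(q)\to\zeta q^2+\Sigma(q),\tag{5.9}
$$

where $\Sigma$ is twice the right side of (5.6), evaluated with $B=b$, $W_s=0$ and $\Lambda=\infty$. The vertices converge as well, in the norm $\|\cdot\|_{1/P}$, because $X-B=(1-PUL^{-1})\Delta\chi_0$.

**Upper bounds.** Take $\kappa=\bar q$. By (2.10), $\|\chi_<\|_{E^2}^2\le C\bar q^2b(\bar q^2)^2$ and $b(\bar q^2)^2\le J(\bar q^2)$. Rearrangement gives $\|E^2\chi_<\|_{1/P}\le\|\chi_<\|_{E^2}$, so (5.5) yields

$$
\|\xi\|_{1/P}\le C\bar q\,b(\bar q^2).\tag{5.10}
$$

For $|k|>\bar q$ we have $P\asymp k^2$ and $\chi_0\asymp b/k^2$. By (5.8), each term of (5.6) is then at most $C\bar q^2J(\bar q^2)$.

For $\pi$ at $|q|\le M$, use $\kappa=0$ in the limit. By (2.4) and (2.9), $b(k^2)$ has bounded first and second derivatives in $k$. Equation (5.7) then gives $|{\rm tr}\,\Delta1|\le Cq^2$ and $|\Delta1|,|\Delta^\dagger1|\le C|q|E$. Hence $\Sigma_\pi\le Cq^2$.

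**Lower bounds.** Here $J$ may be finite or infinite. Let $\varphi=(P-W)^{-1}m$, which is a positive scalar function. The first inequality in (5.5) gives $\langle m,\varphi\rangle\ge T\langle m,\varphi\rangle^2/m^2$, that is,

$$
\langle m,\varphi\rangle\le m^2/T=m^2\Pi_\pi(0).
$$

Put $\hat\varphi=P^{1/2}\varphi$ and $e=P^{1/2}(\varphi-\chi)$. The equations for $\varphi$ and $\chi$ combine into

$$
U(\hat\varphi-e)=\hat\varphi-\Omega e .
$$

Taking norms gives $2\langle m,\varphi-\chi\rangle=\|e\|^2-\|\Omega e\|^2$. Rearranging gives $(U-1)\hat\varphi=(U-\Omega)e$. Together these imply

$$
2m^2[\Pi_\pi(0)-\Pi(q)]\ge\frac{1-\rho}{1+\rho}\,\|(U-1)\hat\varphi\|^2=2\,\frac{1-\rho}{1+\rho}\int_k\varphi^2\,(P-k_+\!\cdot k_-\mp B_+B_-).\tag{5.11}
$$

Now $P$ is the product of the lengths of the five-vectors $(k_\pm,B_\pm)$. Lagrange's identity gives

$$
P-k_+\!\cdot k_--B_+B_-\ge\frac{|k\wedge q|^2}{2P},\qquad|k\wedge q|^2=k^2q^2-(k\cdot q)^2 .
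$$

Thus there is no tachyon at finite cutoff.

To obtain a bound that survives the limit, take $\kappa=\bar q$ and write $\varphi-\chi_>=(P-W)^{-1}[\xi-(P-E^2)\chi_>]$. By (5.8) and (5.10),

$$
\|\varphi-\chi_>\|_P\le C\bar q\,b(\bar q^2).\tag{5.12}
$$

For $|k|>R\bar q$ with $R\ge1$ we have $|k\wedge q|/P\le C|q|/(R\bar q)$. The triangle inequality on this region gives

$$
\Big(\int_k\varphi^2\frac{|k\wedge q|^2}P\Big)^{1/2}\ge|q|\Big[c\Big(\int_{R^2\bar q^2}^{\Lambda^2}b^2\frac{dx}x\Big)^{1/2}-\frac{C\,b(\bar q^2)}R\Big].
$$

Once $\Lambda^2\ge2R^2\bar q^2$, the first term in the bracket is at least $cR^{-2a_0}b(\bar q^2)$, by (2.10). Since $2a_0<1$, it exceeds twice the second for a fixed large $R$. In both channels, therefore,

$$
\Gamma(q)\ge8ZhV^2q^2+c\,q^2\int_{R^2\bar q^2}^{\Lambda^2}b^2\frac{dx}x.\tag{5.13}
$$

This diverges if $J=\infty$. If $J<\infty$, the integral tends to $J(R^2\bar q^2)\asymp J(\bar q^2)$.

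For $\sigma$, the integrand of (5.11) contains the additional term $2\varphi^2B_+B_-$. Let $|q|\le M$ and consider the shell $RM<|k|<2RM$. There $\|\chi_>\|_P\ge cR^{1-2a_0}Mb(M^2)$, which exceeds twice the error (5.12) for a fixed large $R$. Also $B_+B_-/P\ge c$ on this shell. Hence $\Sigma_\sigma\ge c$ for $|q|\le M$.

We can now state the main result.

**Result 3.** *If $J=\infty$, then $\Gamma_\pi(q)$ and $\Gamma_\sigma(q)$ diverge at every $q\ne0$, for every choice of bare couplings. If $J<\infty$, then along every flow of Result 1 the Yukawa vertices converge, and $\Gamma_{\pi,\sigma}(q)\to\zeta q^2+\Sigma_{\pi,\sigma}(q)$ for all Euclidean $q$. The functions $\Sigma_{\pi,\sigma}$ depend only on $M$ and the gauge coupling, and satisfy*

$$
\Sigma_\pi(q)\asymp q^2J(\bar q^2),\qquad\Sigma_\sigma(q)\asymp\bar q^2J(\bar q^2),\qquad\bar q=\max(|q|,M).\tag{5.14}
$$

*In particular, the only Euclidean singularity of the limiting propagators is the NG pole at $q=0$.*

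At large momentum, (5.14) gives

$$
\Sigma\asymp|q|^{2\sqrt{1-4\lambda}}\quad(\text{standing}),\qquad\Sigma\asymp q^2(\ln q^2)^{1-A}\quad(\text{running},\ A>1).\tag{5.15}
$$

The first formula shows that the anomalous dimension $\eta=2(1-\sqrt{1-4\lambda})$, found with a truncated vertex in Ref. [10], holds for the complete ladder.

## 6 Conclusion and discussion

We have constructed the continuum limits of the ladder gauged Yukawa model. For a given gauge coupling they are labelled by the fermion mass $M$ and by the coefficient $\zeta\ge0$ of the elementary kinetic term. They exist exactly when $J<\infty$. By (5.13) and (5.14), this criterion holds for the complete ladder decay constant and is not an artefact of the PS formula.

These results clarify the meaning of the fixed line. Any sequence of solutions with bounded $Z$ has $\zeta=0$, so the whole critical surface gives the same propagators as the gauged NJL model. Equation (3.4) shows what singles out the fixed line on that surface: it is where the leading cutoff dependence of $F_\pi$, of order $b_\Lambda^2$, vanishes.

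The flows that KSTY saw escaping to $Z=\infty$ also define interacting continuum theories, with $\zeta>0$ and an asymptotically free Yukawa coupling. They extend the family of HKKN to every subcritical gauge coupling. The half-line cannot be continued to $\zeta<0$. Since $\Sigma_\pi/q^2\to0$ at large $q$, the expression $\zeta q^2+\Sigma_\pi$ would then become negative.

The proofs concern Eqs. (2.2) and (5.1), and not the untruncated theory. At finite $N$ the exchanged scalars are the bare ones and their effect on the fermion wave function is omitted, as in Ref. [1]. The quartic coupling is also omitted. Condition (2.4) excludes a gauge force that breaks chiral symmetry by itself. The position of the fixed line refers to the sharp cutoff and to the PS definition of the flow. Finally, we have controlled Euclidean momenta only, and the physical $\sigma$ mass would require a continuation of (5.6) to timelike $q$.
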